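\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\az}{alph}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cl}{cl}
\begin{document}
\title[$\exists\forall$-equivalence of right-angled Artin groups]{The classification of right-angled Artin groups up to $\exists\forall$-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two right-angled Artin groups satisfy the same $\exists\forall$-sentences if and only if their defining graphs have isomorphic cores. This settles, for sentences with two blocks of quantifiers, the conjecture that the core determines the first-order theory. In particular, deciding $\exists\forall$-equivalence of these groups is polynomial-time equivalent to graph isomorphism.
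\end{abstract}
\maketitle

A first-order theory may remember a finitely generated group completely, or it may forget even the number of its generators. Right-angled Artin groups show both kinds of behaviour: the rank of a free abelian group can be read off from its theory, and the rank of a non-abelian free group cannot. Tarski's problem for this class asks exactly which part of the defining graph the theory retains.

For free groups, Yu.~Merzlyakov (1966) proved that the positive theory does not depend on the rank, and G.~Sacerdote (1973) proved the same for the $\exists\forall$-theory \cite{Mer,Sac}. The full theory was treated in 2006 by O.~Kharlampovich and A.~Myasnikov and by Z.~Sela \cite{KM,Sela6}. Virtually free groups were classified up to $\exists\forall$-equivalence by S.~Andr\'e \cite{And}.

For graph products of finite abelian groups, M.~Casals-Ruiz, I.~Kazachkov and V.~Remeslennikov (2010) showed that the $\exists\forall$-theory determines the isomorphism type \cite{CKR}. S.~Andr\'e and G.~Paolini obtained a similar result for the elementary theories of even Coxeter groups \cite{AP}.

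For right-angled Artin groups the isomorphism type determines the graph, by C.~Droms (1987) \cite{Droms}. M.~Casals-Ruiz, I.~Kazachkov and J.~de la Nuez Gonz\'alez (2021) introduced a subgraph, the \emph{core}, proved that it is an invariant of the full elementary theory, and conjectured that it is a complete invariant \cite{CKN}. In the converse direction, Sela's work on free products \cite{Sela10} allows one to discard an infinite cyclic free factor when the rest of the group is still a free product. S.~Andr\'e and J.~Fruchter (2022) showed that, for the $\exists\forall$-theory, it is enough that the rest be acylindrically hyperbolic and without non-trivial finite normal subgroups \cite{AF}. Both results concern isolated vertices. As far as we know, the only further cases available were those built from these by free and direct products.

Here we classify all right-angled Artin groups up to $\exists\forall$-equivalence. Call a vertex $t$ \emph{redundant} if its link is the common link of a set of at least two other vertices which does not span a join. Deleting redundant vertices one at a time, for as long as possible, produces the core. The notion comes from \cite{CKN}, but our statements refer to this definition and use no result of that paper. We prove that two right-angled Artin groups are $\exists\forall$-equivalent if and only if their cores are isomorphic (Theorem~\ref{thm:main}). The conjecture for sentences with more quantifier blocks, which contains Tarski's problem for free groups, is not proved here.

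To recover the core we follow the plan of \cite{CKR}. One sentence asserts that there is an independent tuple satisfying the defining relations. A non-zero term of a determinant selects one block from each member of the tuple, and the selected blocks give an embedding of finite marked graphs. In \cite{CKR} the blocks are controlled by their finite order. Our groups are torsion-free, and we control the blocks by a universal condition on centralisers. The converse is a lifting argument in Merzlyakov's style. Arguments of this kind were used for the positive theories of graph products and of groups acting on trees in \cite{DL,CK,CGN}, and for $\exists\forall$-theories in \cite{Sac,And,AF}.

\section{Preliminaries}
\subsection{Right-angled Artin groups}
All graphs are finite, simplicial and non-empty. The right-angled Artin group of a graph $\Gamma$ with vertex set $V$ is
$$
G(\Gamma)=\langle V\mid [u,v]=1 \hbox{ whenever $u$ and $v$ are adjacent}\rangle .
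$$
We write $[g,h]=g^{-1}h^{-1}gh$ and $g^h=h^{-1}gh$, and $C(g)$ is the centraliser of $g$. The subgroup $G(X)$ generated by $X\subseteq V$ is the right-angled Artin group of the full subgraph on $X$. Killing the other vertices retracts $G(\Gamma)$ onto $G(X)$, and $G(X)\cap G(Y)=G(X\cap Y)$.

Let $X^\perp$ be the set of vertices adjacent to every vertex of $X$. Then $X\cap X^\perp=\emptyset$. Put $\lk(v)=\{v\}^\perp$ and $\st(v)=\lk(v)\cup\{v\}$. Two sets $X$, $Y$ are \emph{orthogonal} if $Y\subseteq X^\perp$. The \emph{non-commutation graph} of $X$ has vertex set $X$ and joins the distinct vertices which are not adjacent in $\Gamma$. We call $X$ \emph{irreducible} if this graph is non-empty and connected, that is, if $X$ is non-empty and does not span a join.

The following facts are standard, see \cite{Ser}. A word in $V^{\pm1}$ has minimal length, or is \emph{reduced}, if and only if it has no subword $v^{\varepsilon}wv^{-\varepsilon}$ in which all letters of $w$ come from $\lk(v)$. Two reduced words for an element $g$ differ by interchanges of consecutive commuting letters. In particular they involve the same set of vertices, denoted $\az(g)$. An element is \emph{cyclically reduced} if it is shortest in its conjugacy class. All cyclically reduced conjugates of $g$ have the same alphabet, denoted $\supp(g)$. If $g\in G(X)$, then one of these conjugates is obtained by conjugating inside $G(X)$, and so $\supp(g)\subseteq X$.

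A \emph{block} is an element with irreducible support which is not a proper power. Two blocks are \emph{equivalent} if one is conjugate to the other or to its inverse.

\begin{thm}[Centraliser Theorem, \cite{Ser}]\label{thm:cent}
Every cyclically reduced $g\in G(\Gamma)$ can be written as $g=b_1^{n_1}\cdots b_k^{n_k}$, where the $n_i$ are non-zero and the $b_i$ are cyclically reduced blocks with pairwise orthogonal supports. Moreover,
$$
C(g)=\langle b_1\rangle\times\dots\times\langle b_k\rangle\times G(\supp(g)^\perp).
$$
\end{thm}

We call $b_1^h,\dots,b_k^h$ the \emph{blocks of} $g^h$, and $n_1,\dots,n_k$ their \emph{exponents}. There are at most $|V|$ of them. By the theorem,
\begin{equation}\label{eq:cent}
C(g)\subseteq C(b)\quad\hbox{for every block $b$ of $g$}.
\end{equation}
Applying \eqref{eq:cent} twice, we see that if $g$ and $g'$ commute, then every block of $g$ commutes with every block of $g'$.

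\begin{lem}\label{lem:blocks}
Let $b$ be a cyclically reduced block with support $B$, and let $b'$ be a block commuting with $b$. Then $b'=b^{\pm1}$ or $b'\in G(B^\perp)$. In particular, commuting inequivalent blocks have orthogonal supports.
\end{lem}
\begin{proof}
We have $b'=b^nh$ with $h\in G(B^\perp)$. If $n\neq0$ and $h\ne1$, then $\supp(b')$ is the union of the non-empty orthogonal sets $B$ and $\supp(h)$, which is impossible. If $h=1$, then $n=\pm1$, because $b'$ is not a proper power.
\end{proof}

\subsection{Types and cores}
The \emph{closure} of $X\subseteq V$ is $\cl(X)=X^{\perp\perp}$, and $X$ is \emph{closed} if $X=\cl(X)$. Closure operators of this kind are studied in \cite{DKR}. The closed sets are the sets of the form $Y^\perp$, and $\cl(X)^\perp=X^\perp$. Hence two sets are orthogonal if and only if their closures are.

If $B$ is irreducible, then so is every $X$ with $B\subseteq X\subseteq\cl(B)$. Indeed, a vertex of $X$ outside the component of the non-commutation graph which contains $B$ would lie in $B^\perp\cap B^{\perp\perp}=\emptyset$.

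A \emph{type} is a closed irreducible set. It is \emph{rigid} if it has one element and \emph{flexible} otherwise. The type of a vertex $v$ is $\cl(v)=\{u\mid \lk(v)\subseteq\lk(u)\}$, and the type of a block $b$ is $\cl(\supp(b))$. Vertices and blocks are called rigid or flexible according to their types. Thus a rigid block is equivalent to a rigid vertex.

Let $\T(\Gamma)$ be the marked graph whose vertices are the types, marked as rigid or flexible, two types being adjacent when they are orthogonal. An \emph{embedding} of marked graphs is an injective map on vertices which preserves the marks and takes edges to edges.

In this notation, a vertex $t$ is \emph{redundant} if there is an irreducible set $B\subseteq V\setminus\{t\}$ with $|B|\ge2$ and $B^\perp=\lk(t)$. A \emph{core} of $\Gamma$ is a graph without redundant vertices which is obtained from $\Gamma$ by a sequence of deletions, each of a vertex that is redundant in the current graph.

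\begin{lem}\label{lem:delete}
Let $t$ be redundant, with $B$ as above, and let $\Gamma'=\Gamma-t$. Then $R\mapsto R\setminus\{t\}$ is an isomorphism $\T(\Gamma)\to\T(\Gamma')$. It preserves the types of the vertices of $\Gamma'$, and it takes the type of $t$ to the closure of $B$ in $\Gamma'$.
\end{lem}
\begin{proof}
Since $\lk(t)=B^\perp$, a set $Y^\perp$ contains $t$ if and only if it contains $B$. Hence a closed set $X$ is determined by $X\setminus\{t\}$, and $(X\setminus\{t\})^\perp=X^\perp$. The operation $\perp$ of $\Gamma'$ is $Y\mapsto Y^\perp\setminus\{t\}$. It follows that $X\mapsto X\setminus\{t\}$ is a bijection between the closed sets of $\Gamma$ and those of $\Gamma'$, which preserves inclusion in both directions and commutes with $\perp$. It takes the closure in $\Gamma$ of any $Y\subseteq V\setminus\{t\}$ to the closure of $Y$ in $\Gamma'$. Note also that $\cl(t)=\cl(B)$.

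It remains to compare $X$ with $X\setminus\{t\}$ when $X$ is closed and contains $t$. Both sets contain $B$, so both have at least two elements. In the non-commutation graph, $t$ is joined to all of $B$, and every other vertex joined to $t$ is joined to some vertex of $B$. As $B$ is irreducible, $X$ is irreducible if and only if $X\setminus\{t\}$ is.
\end{proof}

Conversely, given a flexible type $R$, we may add to the graph a new vertex with link $R^\perp$. The new vertex is redundant, and its type corresponds to $R$. So by adding redundant vertices we can make every flexible type the type of as many vertices as we please, without changing $\T(\Gamma)$.

\begin{lem}\label{lem:core}
The core of a graph is unique up to isomorphism. Two graphs $\Gamma$ and $\Lambda$ have isomorphic cores if and only if $\T(\Gamma)\cong\T(\Lambda)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:delete}, it is enough to show that a graph $\Gamma$ without redundant vertices can be reconstructed from $\T(\Gamma)$. Two vertices are adjacent if and only if their types are. So we only need to find the number $n(R)$ of vertices of each type $R$.

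For types $R'$ and $R$, we have $R'\subseteq R$ if and only if $R^\perp\subseteq R'^\perp$, that is, if and only if every neighbour of $R$ in $\T(\Gamma)$ is a neighbour of $R'$. We argue by induction on this order. If $R$ is rigid, then $n(R)=1$. Let $R$ be flexible, and let $R_0$ be the set of vertices whose types are properly contained in $R$. Then $R\setminus R_0$ is the set of vertices of type $R$. We claim that
\begin{itemize}
\item $n(R)=0$ if $R_0$ is irreducible, $|R_0|\ge2$ and $R_0^\perp=R^\perp$;
\item $n(R)=2$ if $R_0=\emptyset$;
\item $n(R)=1$ in all other cases.
\end{itemize}
In the first case a vertex of type $R$ would be redundant. In the other two cases $R\ne R_0$, so $n(R)\ge1$, and $n(R)\geq 2$ if $R_0=\emptyset$. Suppose that $v\neq v'$ both have type $R$ and that $R$ contains a third vertex $u$. Then $\lk(v')=R^\perp$ is contained in $\lk(u)$ and does not contain $u$. So $\{v',u\}$ is irreducible and $\{v',u\}^\perp=\lk(v)$, which makes $v$ redundant. Therefore $n(R)\ge2$ forces $R=\{v,v'\}$ and $R_0=\emptyset$. This proves the claim.

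By induction, $\T(\Gamma)$ determines the full subgraph on $R_0$ and the types of its vertices. The equality $R_0^\perp=R^\perp$ says that every common neighbour of these types is a neighbour of $R$. Hence $\T(\Gamma)$ determines $n(R)$.
\end{proof}

\subsection{First-order logic}
We use the language of groups, with symbols for the product, the inverse and the identity. An \emph{$\exists\forall$-formula} has the form $\exists\bar x\,\forall\bar y\,\theta$, where $\bar x$ and $\bar y$ are possibly empty tuples of variables and $\theta$ is a Boolean combination of equations $W=1$. Its negation is equivalent to a \emph{$\forall\exists$-formula} $\forall\bar x\,\exists\bar y\,\theta'$. Two groups are \emph{$\exists\forall$-equivalent} if they satisfy the same $\exists\forall$-sentences, or equivalently the same $\forall\exists$-sentences. They are \emph{elementarily equivalent} if they satisfy the same sentences.

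\section{$\exists\forall$-equivalence of right-angled Artin groups}
Let $\Gamma$ be a graph with vertex set $V$, and fix an order on $V$. For $N\ge1$, let $\Phi_{\Gamma,N}$ be the sentence asserting that there are elements $x_v$, $v\in V$, with the following properties.
\begin{enumerate}
\item\label{c:edge} If $u$ and $v$ are adjacent, then $[x_u,x_v]=1$.
\item\label{c:nonedge} If $u\ne v$ are not adjacent, then $[x_u^g,x_v]\ne1$ for all $g$.
\item\label{c:ind} If $\emptyset\neq U\subseteq V$, then $\prod_{v\in U}x_v\ne g_1^2\cdots g_N^2$ for all $g_1,\dots,g_N$.
\item\label{c:wit} Call a tuple $(w,w',(s_u)_{u\in\st(v)})$ a \emph{witness at $v$} if
\begin{itemize}
\item $w$ and all the $s_u$ commute with $x_{y}$ for every $y\in\st(v)$;
\item $[w,w']\ne1$;
\item for each $u\in\st(v)$, the element $w'$ commutes with $x_us_u^2$ or with $x_us_u^2w$.
\end{itemize}
If $v$ is rigid, then there is no witness at $v$. If $v$ is flexible, then $C(w)\subseteq C(x_v)$ for every witness at $v$.
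\end{enumerate}
Being a witness is a quantifier-free condition. Hence all four properties are universal, and $\Phi_{\Gamma,N}$ is an $\exists\forall$-sentence.

\begin{lem}\label{lem:holds}
The sentence $\Phi_{\Gamma,N}$ holds in $G(\Gamma)$.
\end{lem}
\begin{proof}
Take $x_v=v$. Property (\ref{c:edge}) is clear, (\ref{c:nonedge}) follows by retracting onto the free group $G(\{u,v\})$, and (\ref{c:ind}) follows by passing to the abelianisation.

Consider a witness at $v$. The centraliser of $\st(v)$ is $G(D)$, where $D=\{y\mid\st(v)\subseteq\st(y)\}$. Here $v\in D\subseteq\st(v)$, and $D\cup\{u\}$ spans a complete graph for every $u\in\st(v)$. The elements $w$ and $s_u$ lie in the free abelian group $G(D)$. Choose $\varepsilon_u\in\{0,1\}$ so that $w'$ commutes with $z_u=us_u^2w^{\varepsilon_u}$. By \eqref{eq:cent}, $w'$ commutes with every vertex which has non-zero exponent in $z_u$. In particular, $w'$ commutes with every $u\in\st(v)\setminus D$.

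Let $E$ be the set of vertices of $D$ which do not commute with $w'$. We have $v\in E$, since otherwise $w'\in G(\st(v))$ would commute with $w$. If $u\in E$, then all vertices of $E$ have exponent zero in $z_u$. Reducing modulo $2$, we find that $\varepsilon_u=1$ and that $u$ is the only vertex of $E$ with odd exponent in $w$. Consequently $E=\{v\}$ and $v$ occurs in $w$. Thus $C(w)\subseteq C(v)$ by \eqref{eq:cent}.

Finally, $w'$ commutes with $\lk(v)$ but not with $v$. The centraliser of $\lk(v)$ is generated by the vertices $y$ with $\lk(v)\subseteq\st(y)$, so one such $y$ lies outside $\st(v)$. Then $y\in\cl(v)\setminus\{v\}$, and $v$ is flexible. This proves (\ref{c:wit}).
\end{proof}

\begin{prop}\label{prop:embed}
Let $\Lambda$ be a graph with $d$ vertices. Suppose that every flexible type of $\Gamma$ is the type of more than $d$ vertices, and let $N=3d|V|$. If $G(\Lambda)\models\Phi_{\Gamma,N}$, then $\T(\Gamma)$ embeds into $\T(\Lambda)$.
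\end{prop}
\begin{proof}
Let $(x_v)$ be a tuple in $G(\Lambda)$ with properties (\ref{c:edge})--(\ref{c:wit}). These properties survive simultaneous conjugation of the tuple. So we may assume, whenever convenient, that one chosen $x_v$ and its blocks are cyclically reduced.

\emph{Step 1: if $x_v$ has a flexible block $w$, then $v$ is flexible, $C(x_v)=C(w)$, and $x_v$ has no other flexible block.}

Let $x_v$ be cyclically reduced, and let $Q$ be the type of $w$. Then $C(w)=\langle w\rangle\times G(Q^\perp)$. The group $G(Q)$ is not cyclic and meets $C(w)$ in $\langle w\rangle$. So we can choose $w'\in G(Q)$ which does not commute with $w$.

For $u\in\st(v)$ we have $x_u\in C(x_v)\subseteq C(w)$. Hence $x_u=w^{n_u}h_u$ with $h_u\in G(Q^\perp)$, and $w'$ commutes with $h_u$. Write $-n_u=2k_u+\varepsilon_u$ with $\varepsilon_u\in\{0,1\}$, and put $s_u=w^{k_u}$. Then $x_us_u^2w^{\varepsilon_u}=h_u$, so $(w,w',(s_u))$ is a witness at $v$. By (\ref{c:wit}) and \eqref{eq:cent}, the vertex $v$ is flexible and $C(w)=C(x_v)$.

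If $w_2$ is another block of $x_v$, then its support is orthogonal to $Q$, and so $w'\in C(w_2)$. As $w'\notin C(x_v)$, we have $C(w_2)\ne C(x_v)$. By what we have just proved, $w_2$ is not flexible.

\emph{Step 2: there are pairwise inequivalent blocks $w_v$, $v\in V$, such that $w_v$ is a block of $x_v$.}

Form a matrix $M$ over $\mathbb Z/2\mathbb Z$ whose rows are indexed by $V$ and whose columns are indexed by the equivalence classes of blocks occurring in the $x_v$. The entry in row $v$ and a given column is the exponent, modulo $2$, of the block of $x_v$ in that class, and is zero if there is no such block.

Suppose that the rows indexed by a non-empty set $U$ add up to zero. Choose a representative of each class. A power of a block is either a square, or a square times a conjugate of the representative. Thus $\prod_{v\in U}x_v$ is a product of at most $d|V|$ squares and at most $d|V|$ conjugates of representatives, and each representative appears an even number of times. At the cost of replacing factors by conjugates, we may reorder them so that equal representatives stand in pairs. The identities
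$$
a\,a^h=a^2[a,h],\qquad [a,h]=a^{-2}(ah^{-1})^2h^2
$$
show that each pair is a product of four squares. So $\prod_{v\in U}x_v$ is a product of at most $3d|V|$ squares, contrary to (\ref{c:ind}).

Hence the rows of $M$ are independent, and $M$ has an invertible $|V|\times|V|$ submatrix. A non-zero term in the expansion of its determinant selects the required blocks.

\emph{Step 3: the embedding.}

We choose for each type $R$ of $\Gamma$ a vertex $v(R)$ of type $R$. If $R=\{v\}$ is rigid, then $v(R)=v$, and $w_v$ is rigid by Step~1. There are at most $d$ equivalence classes of rigid blocks in $G(\Lambda)$. So if $R$ is flexible, we can choose $v(R)$ with $w_{v(R)}$ flexible. Let $f(R)$ be the type of $w_{v(R)}$. The map $f\colon\T(\Gamma)\to\T(\Lambda)$ preserves marks.

If $R$ and $R'$ are adjacent, then $x_{v(R)}$ and $x_{v(R')}$ commute. Hence so do the inequivalent blocks $w_{v(R)}$ and $w_{v(R')}$. By Lemma~\ref{lem:blocks}, $f(R)$ and $f(R')$ are adjacent.

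Rigid blocks of the same type are equivalent, so $f$ is injective on rigid types. Suppose that $R\ne R'$ are flexible and $f(R)=f(R')=Q$. Then $R$ and $R'$ are not adjacent. Since $R^\perp\ne R'^\perp$, we may assume that some type $P$ is adjacent to $R$ and not to $R'$. Note that $P\ne R'$. Put $u=v(P)$, $v=v(R)$ and $v'=v(R')$, and let $x_v$ be cyclically reduced.

Every block of $x_u$ commutes with $w_v$. None of them equals $w_v^{\pm1}$: by Step~1 and the choice of $u$, the only possible flexible block of $x_u$ is $w_u$, which is not equivalent to $w_v$. By Lemma~\ref{lem:blocks}, all blocks of $x_u$ lie in $G(Q^\perp)$, and hence so does $x_u$. On the other hand, $C(x_{v'})=C(w_{v'})$ contains a conjugate of $G(Q^\perp)$. So a conjugate of $x_u$ commutes with $x_{v'}$. This contradicts (\ref{c:nonedge}), because $u$ and $v'$ are distinct and not adjacent. Therefore $f$ is an embedding.
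\end{proof}

We turn to the converse. Deleting a redundant vertex gives a retract, and the next lemma provides many sections of a suitable retraction which are nearly multiplicative.

\begin{lem}\label{lem:sections}
Let $t$ be a redundant vertex of $\Gamma$. Put $G=G(\Gamma)$ and $A=G(V\setminus\{t\})$. For every $m\ge1$ there are a retraction $\rho\colon G\to A$ and maps of sets $\sigma_1,\dots,\sigma_m\colon A\to G$ such that
\begin{enumerate}
\item[(a)] $\rho(\sigma_n(h))=h$ and $\sigma_n(h^{-1})=\sigma_n(h)^{-1}$ for all $h\in A$ and all $n$;
\item[(b)] $\sigma_n(1)=1$ and $\sigma_n(\rho(v))=v$ for all $v\in V$ and all $n$;
\item[(c)] for any $h,k\in A$, the equality $\sigma_n(hk)=\sigma_n(h)\sigma_n(k)$ fails for at most three values of $n$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $B\subseteq V\setminus\{t\}$ be irreducible, with $|B|\ge2$ and $B^\perp=\lk(t)$, and put $L=\lk(t)$. Let $b$ be a leaf of a spanning tree of the non-commutation graph of $B$, and let $c$ be its neighbour in this tree. Then $B\setminus\{b\}$ is irreducible and $c\notin\st(b)$. Choose a closed walk $c=c_1,c_2,\dots,c_r=c$ in the non-commutation graph of $B\setminus\{b\}$ which visits every vertex. We allow $r=1$. Put
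$$
u_n=c^nc_1c_2\cdots c_r,\qquad g=bu_1bu_2\cdots bu_mb.
$$
The element $g\in G(B)$ commutes with $G(L)$, so $t\mapsto g$ defines a retraction $\rho\colon G\to A$.

Put $P=G(\lk(b))$. We first show that
\begin{equation}\label{eq:stab}
P\cap u_nPu_n^{-1}=G(L).
\end{equation}
The inclusion $\supseteq$ is clear. Suppose that $zu_n=u_nz'$, where $z$ and $z'$ are reduced words in $\lk(b)^{\pm1}$. The word $u_n$ is positive, it begins and ends with $c\notin\lk(b)$, and distinct consecutive letters in it do not commute. Hence the words $zu_n$ and $u_nz'$ are reduced, and they differ by interchanges of commuting letters. The second word begins with $c$, and $c\notin\az(z)$. It follows that $\az(z)\subseteq\lk(c_1)$.

Suppose that $\az(z)\subseteq\lk(c_j)$ for all $j<i$, where $2\le i\le r$. Moving $z$ past the common prefix and cancelling that prefix, we get an equality of reduced words $z\,c_i\cdots c_r=c_i\cdots c_r\,z'$. Since $c_i\notin\lk(c_{i-1})$, we have $c_i\notin\az(z)$, and as before $\az(z)\subseteq\lk(c_i)$. By induction, $\az(z)\subseteq B^\perp=L$. This proves \eqref{eq:stab}.

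The group $A$ is an HNN-extension of $A_0=G(V\setminus\{t,b\})$, with stable letter $b$ centralising $P$. Let $T$ be its Bass--Serre tree. The vertices of $T$ are the cosets $hA_0$, and the edge $hP$ is oriented from $hA_0$ to $hbA_0$. The action of $A$ preserves orientations. Let $o$ be the vertex $A_0$. A \emph{turn} is an ordered pair of distinct edges with a common vertex, and $\bar\tau$ denotes the turn $\tau$ with its order reversed.

Put $p_1=b$ and $p_{n+1}=p_nu_nb$, so that $p_{m+1}=g$. The path $o,p_1o,\dots,p_{m+1}o$ is coherently oriented, so it is the geodesic from $o$ to $go$. Its turns are
$$
\tau_n=p_n\cdot(b^{-1}P,\;u_nP),\qquad n=1,\dots,m.
$$
Since $p_n\in G(B)$ commutes with $G(L)$, the stabiliser of $\tau_n$ is $G(L)$ by \eqref{eq:stab}.

The $2m$ turns $\tau_n$, $\bar\tau_n$ lie in distinct $A$-orbits. Indeed, the first edge of $\tau_n$ points towards the common vertex, while the first edge of $\bar\tau_{n'}$ points away from it. If $\tau_n$ and $\tau_{n'}$ are in the same orbit, then $u_{n'}\in Pu_nP$, and comparing the exponent sums of $c$ gives $n=n'$.

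Fix $n$. Define a function $\kappa$ from turns to $\ker\rho$ by
$$
\kappa(h\tau_n)=h\,tg^{-1}h^{-1},\qquad \kappa(h\bar\tau_n)=h\,gt^{-1}h^{-1}\qquad(h\in A),
$$
and by $\kappa(\tau)=1$ for all other turns. It is well defined because $G(L)$ commutes with both $t$ and $g$. For vertices $p$, $q$ of $T$, let $\kappa(p,q)$ be the product of the values of $\kappa$ on the successive turns of the geodesic from $p$ to $q$. Then
$$
\kappa(q,p)=\kappa(p,q)^{-1},\qquad \kappa(hp,hq)=h\kappa(p,q)h^{-1}.
$$
Put $\sigma_n(h)=\kappa(o,ho)\,h$. Property (a) follows at once. The identity and the vertices in $V\setminus\{t\}$ move $o$ by at most one edge, so $\sigma_n$ fixes them. Also $\sigma_n(g)=\kappa(\tau_n)g=t$. This gives (b).

For (c), observe that $\sigma_n(h)\sigma_n(k)=\kappa(o,ho)\kappa(ho,hko)\,hk$. Let $q$ be the centre of the tripod spanned by $o$, $ho$ and $hko$. The three geodesics between these points make at most three turns at $q$, and each of these turns lies in $A\tau_n\cup A\bar\tau_n$ for at most one $n$. For every other $n$ we have
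$$
\kappa(o,ho)\kappa(ho,hko)=\kappa(o,q)\kappa(q,ho)\kappa(ho,q)\kappa(q,hko)=\kappa(o,hko),
$$
and therefore $\sigma_n(h)\sigma_n(k)=\sigma_n(hk)$.
\end{proof}

\begin{prop}\label{prop:lift}
Let $t$, $G$ and $A$ be as in Lemma~\ref{lem:sections}. A $\forall\exists$-formula with parameters in $A$ holds in $A$ if and only if it holds in $G$. In particular, $A$ and $G$ are $\exists\forall$-equivalent.
\end{prop}
\begin{proof}
Suppose that $A\models\forall\bar x\,\exists\bar y\,\theta(\bar a,\bar x,\bar y)$, with $\theta$ quantifier-free, and let $\bar e$ be a value of $\bar x$ in $G$. Write the entries of $\bar a$ and $\bar e$ as words in $V^{\pm1}$. Then $\theta(\bar a,\bar e,\bar y)$ becomes a Boolean combination of equations $W_j(V,\bar y)=1$. Let $\ell$ be the total length of the words $W_j$, and apply Lemma~\ref{lem:sections} with $m=3\ell+1$. By assumption, there is a tuple $\bar f$ in $A$ such that $\theta(\bar a,\rho(\bar e),\bar f)$ holds.

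Each $W_j(\rho(V),\bar f)$ is a product $h_1\cdots h_k$ of elements of $A$, one for each letter of $W_j$. Altogether there are at most $\ell$ pairs $(h_1\cdots h_{i-1},h_i)$. By (c), some $\sigma=\sigma_n$ is multiplicative on all these pairs. Using (a) and (b), we obtain
$$
\sigma\bigl(W_j(\rho(V),\bar f)\bigr)=W_j(V,\sigma(\bar f))\quad\hbox{for all $j$}.
$$
The map $\sigma$ is injective and $\sigma(1)=1$. So $W_j(V,\sigma(\bar f))=1$ if and only if $W_j(\rho(V),\bar f)=1$. Hence $\theta(\bar a,\bar e,\sigma(\bar f))$ holds in $G$, and $G\models\forall\bar x\,\exists\bar y\,\theta(\bar a,\bar x,\bar y)$.

Taking $\bar y$ empty, we see that universal formulas with parameters in $A$ pass from $A$ to $G$. Equivalently, existential ones pass from $G$ to $A$. Now suppose that $G\models\forall\bar x\,\exists\bar y\,\theta(\bar a,\bar x,\bar y)$. For every $\bar e$ in $A$, the formula $\exists\bar y\,\theta(\bar a,\bar e,\bar y)$ holds in $G$, and therefore in $A$.
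\end{proof}

\begin{thm}\label{thm:main}
For finite graphs $\Gamma$ and $\Lambda$, the following are equivalent:
\begin{itemize}
\item the cores of $\Gamma$ and $\Lambda$ are isomorphic;
\item the marked graphs $\T(\Gamma)$ and $\T(\Lambda)$ are isomorphic;
\item the groups $G(\Gamma)$ and $G(\Lambda)$ are $\exists\forall$-equivalent.
\end{itemize}
\end{thm}
\begin{proof}
The first two statements are equivalent by Lemma~\ref{lem:core}. By Proposition~\ref{prop:lift}, the group of a graph is $\exists\forall$-equivalent to the group of its core. So the first statement implies the third.

Suppose that $G(\Gamma)$ and $G(\Lambda)$ are $\exists\forall$-equivalent. By adding redundant vertices to $\Gamma$, we obtain a graph $\Gamma^+$ which satisfies the hypothesis of Proposition~\ref{prop:embed} with respect to $\Lambda$, and $\T(\Gamma^+)\cong\T(\Gamma)$. By Proposition~\ref{prop:lift}, $G(\Gamma^+)$ is $\exists\forall$-equivalent to $G(\Gamma)$, and hence to $G(\Lambda)$. By Lemma~\ref{lem:holds}, $G(\Lambda)\models\Phi_{\Gamma^+,N}$ for every $N$. Thus $\T(\Gamma)$ embeds into $\T(\Lambda)$. By symmetry, $\T(\Lambda)$ embeds into $\T(\Gamma)$. The two finite graphs therefore have the same number of vertices and the same number of edges, and the embeddings are isomorphisms.
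\end{proof}

\begin{cor}
Deciding from two graphs whether their right-angled Artin groups are $\exists\forall$-equivalent is polynomial-time equivalent to the graph isomorphism problem.
\end{cor}
\begin{proof}
If a set $B$ makes $t$ redundant, then $B\subseteq\cl(t)\setminus\{t\}\subseteq\cl(B)$, so $\cl(t)\setminus\{t\}$ also makes $t$ redundant. Hence only one set has to be tested for each vertex, and the core can be computed in polynomial time.

Conversely, replace every vertex of a graph by two adjacent vertices with the same star. In the new graph every vertex is rigid, so none is redundant. The original graph is recovered by halving each class of vertices with equal stars.
\end{proof}

The groups of all trees of diameter at least three embed into one another \cite{KK}, so they have the same universal theory. One more block of quantifiers separates them as follows.

\begin{cor}
Let $\Gamma$ and $\Lambda$ be trees with at least three vertices. Then $G(\Gamma)$ and $G(\Lambda)$ are $\exists\forall$-equivalent if and only if the trees obtained from $\Gamma$ and $\Lambda$ by removing all leaves are isomorphic.
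\end{cor}
\begin{proof}
A vertex of valence at least two is rigid, and so is not redundant. A leaf is redundant if and only if its neighbour has valence at least three. Let $\Gamma_0$ be $\Gamma$ without its leaves. The core of $\Gamma$ is obtained from $\Gamma_0$ by attaching just enough leaves to give every vertex of $\Gamma_0$ valence at least two. Thus the core and $\Gamma_0$ determine each other.
\end{proof}

For some graphs the classification extends to the full theory. We use the fact that elementary equivalence is preserved by direct products \cite{FV} and by free products \cite{Sela10}. We also use the fact that $H*K$ is elementarily equivalent to $H*K*\mathbb Z$ when $H$ and $K$ are infinite \cite{Sela10}.

\begin{cor}
Suppose that neither $\Gamma$ nor $\Lambda$ contains a path on four vertices as a full subgraph. Then $G(\Gamma)$ and $G(\Lambda)$ are elementarily equivalent if and only if their graphs have isomorphic cores.
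\end{cor}
\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that deleting a redundant vertex $t$ from such a graph $\Gamma$ preserves the elementary theory. We use induction on $|V|$. Recall that every full subgraph of $\Gamma$ with at least two vertices is a join or is disconnected. Let $B$ make $t$ redundant.

If $\Gamma$ is a join, then $B$ lies in the factor containing $t$, and $t$ is redundant in that factor. If $\Gamma$ is disconnected and $\lk(t)\ne\emptyset$, the same holds for the component containing $t$. In both cases induction applies. If $\lk(t)=\emptyset$, then $B^\perp=\emptyset$, so $\Gamma-t$ is not a join. Hence it is disconnected, and $G(\Gamma)=H*K*\langle t\rangle$ with $H$ and $K$ infinite.
\end{proof}

\begin{rem}
By Theorem~\ref{thm:main}, what remains of the elementary classification of right-angled Artin groups is to show that deleting a redundant vertex preserves the whole theory. Lemma~\ref{lem:sections} does not reach this far. The retraction $\rho$ is chosen after the first block of variables has been evaluated, and a second universal block could take values in its kernel.
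\end{rem}

\end{document}
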